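# Generic Automorphisms of an Unstable Theory via Symplectic Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the existence of a model companion for the theory $T_\sigma$ of the models of $T$ equipped with an automorphism. A conjecture of Pillay predicts that there is none when $T$ is unstable. This is known when $T$ has the strict order property, and when $T_\sigma$ has amalgamation. We refute the conjecture: the theory of infinite nondegenerate symplectic spaces over a finite field is a counterexample. In fact, for *every* group $G$, the theory of $G$-actions on these spaces has a model companion, which we axiomatize by two schemes. The companion is always complete and simple. When $G$ is free of finite positive rank, it is also decidable, and it is pseudofinite exactly when the characteristic is odd.

## 1 Introduction

Generic automorphisms have been studied for more than three decades [14]. Given a model complete theory $T$, one adds a function symbol $\sigma$ and axioms stating that it is an automorphism. One then asks whether the resulting theory $T_\sigma$ has a model companion. The best known positive case is that of algebraically closed fields, where the companion is the theory ACFA [5, 15].

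Work on this question has followed two lines. The first concerns stable theories. Chatzidakis and Pillay [6] showed that the companion is then simple whenever it exists, and Baldwin and Shelah [1] characterized its existence. For actions of other groups, even very tame theories can fail to have a companion. Fields with two commuting automorphisms have none, by a result of Hrushovski (see [2]). Vector spaces over $F$ with an action of $G$ have one exactly when the group algebra $F[G]$ is coherent [9].

The second line concerns unstable theories, and its results have been negative. Pillay conjectured that $T_\sigma$ has no model companion if $T$ has the finite cover property (see [12, 13]). The stable case is known, and every unstable theory has this property [17], so what remained is the following statement.

> **Conjecture.** If $T$ is model complete and unstable, then $T_\sigma$ has no model companion.

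Kikyo [12] proved this when $T$ lacks the independence property, and when $T_\sigma$ has the amalgamation property. Kikyo and Shelah [13] proved it when $T$ has the strict order property. Later work has bypassed such obstacles by moving to positive logic [8]. To our knowledge, no unstable theory was known for which the companion exists.

The goal of this paper is to refute the conjecture. Our approach resembles the method used by Calvanese, Ghilardi, Gianola, Montali and Rivkin [3] for structures with unary functions. They pass to richer structures in which the solvability of a constraint is expressed by a finite condition on its parameters. Their proof that such a condition exists uses local finiteness and amalgamation, and both fail in our setting. We obtain the condition from linear duality instead, at the price of making it universal rather than quantifier-free. This leads to three contributions.

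The *first contribution* is a model companion for modules with an alternating form, over an arbitrary algebra with involution over a finite field (Theorem 4.3). Its main axiom is the Fredholm alternative: a linear system has a solution, or else a solution of the adjoint system certifies that it has none. Between a module and its dual this principle is classical, and it underlies the elementary duality of modules [10, 16, 20]. We make it hold inside a single structure, and show that it also controls the quadratic conditions coming from the form.

The *second contribution* is the counterexample (Corollary 4.4). The theory of infinite nondegenerate symplectic spaces over a finite field is unstable, yet its $G$-actions have a model companion for every group $G$. No coherence assumption is needed.

The *third contribution* is an analysis of these companions. We describe their types and prove that they are simple. For free groups, we also settle decidability and pseudofiniteness.

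## 2 Preliminaries

A theory is *model complete* if all embeddings between its models are elementary. A model complete theory $T^*$ is a *model companion* of a theory $T$ in the same signature if each model of either theory embeds into a model of the other. A theory is *pseudofinite* if each finite subset of it has a finite model. We use three standard facts.

* **(F1)** If every universal formula is equivalent modulo $T^*$ to an existential one, then so is every formula, and $T^*$ is model complete. If, in addition, any two models embed into a third, then $T^*$ is complete [4, Section 3.5].
* **(F2)** A complete theory is simple if there is a cardinal $\kappa$ such that, for every model $N$ and finite tuple $a$, the type $\mathrm{tp}(a/N)$ does not divide over some subset of $N$ of size at most $\kappa$ [19, Section 7.2].
* **(F3)** (Witt's theorem.) In a finite-dimensional space with a nondegenerate alternating form, every form-preserving linear bijection between subspaces extends to an isometry of the whole space [18, Chapter 7].

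For a group $G$, the theory $T_G$ extends $T$ by a unary function symbol for each $g\in G$, with axioms stating that these form an action by automorphisms. The theories $T_\sigma$ and $T_{\mathbb Z}$ are interdefinable and have the same embeddings between models, so we identify them.

Throughout, $F$ is a finite field and $R$ is an associative unital $F$-algebra with an $F$-linear involution $r\mapsto r^\dagger$. Thus $r^{\dagger\dagger}=r$ and $(rs)^\dagger=s^\dagger r^\dagger$. Tuples are column vectors, and $A^\dagger$ is the conjugate transpose of a matrix $A$ over $R$. For $C,\Lambda\in F^{n\times n}$ we put
$$\langle C,\Lambda\rangle=\sum_{i,j}C_{ij}\Lambda_{ij},\qquad \widehat C=C^\top-C .$$
A submodule $P$ of a left $R$-module $M$ is *pure* if $AM^n\cap P^m=AP^n$ for all $A\in R^{m\times n}$. Purity is transitive. Direct summands and elementary submodules are pure.

## 3 Symplectic Modules

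We now introduce our structures and the two ways in which we enlarge them.

**Definition 3.1.** An *$R$-space* is a left $R$-module $M$ with an alternating $F$-bilinear form $\beta:M\times M\to F$ such that $\beta(rv,w)=\beta(v,r^\dagger w)$ for all $r\in R$ and $v,w\in M$. The form may be degenerate.

The signature consists of $0$, $+$, a unary function symbol for each $r\in R$, and a binary relation "$\beta(v,w)=\lambda$" for each $\lambda\in F$. The $R$-spaces are the models of a universal theory $U_R$. They are closed under orthogonal direct sums, written $M\perp N$.

For $v,w\in M^n$ we write
$$v\cdot w=\sum_i\beta(v_i,w_i),\qquad [v,w]=\big(\beta(v_i,w_j)\big)_{i,j},\qquad [v]=[v,v].$$
We call $[v]$ the *Gram matrix* of $v$. Since $F$ is finite, any condition on these quantities is quantifier-free. Expanding the definitions gives
$$(Av)\cdot u=v\cdot(A^\dagger u),\tag{1}$$
$$\big\langle C,\,[v,w]+[w,v]\big\rangle=(\widehat Cv)\cdot w.\tag{2}$$

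### 3.1 Group Actions as Symplectic Modules

Let $\mathrm{Sp}$ be the theory of infinite $F$-vector spaces with a nondegenerate alternating form. It is $\aleph_0$-categorical and has quantifier elimination (see [7]), so it is model complete. It has the independence property, and so is unstable. Indeed, if $(e_i,f_i)$ are mutually orthogonal pairs with $\beta(e_i,f_i)=1$, then $\beta(e_j,\sum_{i\in I}f_i)=1$ iff $j\in I$.

Give $F[G]$ the involution $g^\dagger=g^{-1}$. Its elements act by terms in the signature of $\mathrm{Sp}_G$. The models of $\mathrm{Sp}_G$ are then exactly the infinite nondegenerate $F[G]$-spaces.

**Example 3.1.** In an existentially closed graph with an automorphism, some fixed vertex is adjacent to $a$ and not to $c$ iff $c$ is outside the orbit of $a$. By compactness, this rules out a model companion for the random graph with an automorphism.

In a symplectic space, a fixed vector likewise cannot distinguish $a$ from $c=\sigma^ka$. Here, however, one vector certifies this, whatever $k$ is. The vector $x=a+\sigma a+\dots+\sigma^{k-1}a$ satisfies $(\sigma-1)x=c-a$, and so $c-a$ is orthogonal to all fixed vectors by (1). ◁

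**Example 3.2.** Let $M$ have a basis of mutually orthogonal pairs $(e_i,f_i)_{i\in\mathbb Z}$ as above, and let $\sigma$ add $1$ to the indices. Form $M_1$ by allowing infinite linear combinations of the $e_i$, and $M_2$ by allowing infinite linear combinations of the $f_i$. All three are models of $\mathrm{Sp}_\sigma$.

In $M_1$, the vector $x=-\sum_{i\ge0}e_i$ satisfies $(\sigma-1)x=e_0$. In $M_2$, the vector $u=\sum_{i\in\mathbb Z}f_i$ is fixed and $\beta(e_0,u)=1$. By (1), the spaces $M_1$ and $M_2$ have no amalgam over $M$. Hence Kikyo's theorem on amalgamation does not apply to $\mathrm{Sp}$. ◁

### 3.2 Formal Properties of Symplectic Modules

**Duality.** For each $A\in R^{m\times n}$ consider the sentence
$$\forall y\,\big(\exists x\,(Ax=y)\ \vee\ \exists u\,(A^\dagger u=0\wedge y\cdot u\neq0)\big).\tag{D}$$
By (1), the two disjuncts exclude each other in every $R$-space. Thus (D) says that the image of $A$ is the orthogonal complement of the kernel of $A^\dagger$. For the $1\times1$ zero matrix, it says that $\beta$ is nondegenerate.

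**Orthogonal Witnesses.** For $A\in R^{m\times n}$ put
$$\Gamma_A=\{[z] : z\in N^n\text{ for some $R$-space }N,\ Az=0\}\subseteq F^{n\times n}.$$
This is an $F$-subspace: orthogonal sums add Gram matrices, and rescaling the form rescales them. We write $\Gamma_A^\perp$ for its annihilator under $\langle\,,\rangle$. For each $\Lambda\in\Gamma_A$ and $\ell\geq1$ consider the sentence
$$\forall y_1\dots y_\ell\ \exists z\,\Big(Az=0\ \wedge\ [z]=\Lambda\ \wedge\ \bigwedge_{i,j}\beta(z_i,y_j)=0\Big).\tag{W}$$

**Definition 3.2.** The theory $U_R^*$ consists of $U_R$ and all instances of (D) and (W).

The next result is proved in Appendix A.

**Proposition 3.3.** *Every $R$-space embeds, as a pure submodule, into a model of $U_R^*$.*

## 4 The Model Companion

We now show that, in models of $U_R^*$, every unsolvable constraint has an existential certificate of unsolvability. Full proofs are in Appendix B.

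**Gram Formulae.** For $A\in R^{m\times n}$ and $\Lambda\in F^{n\times n}$, the associated *Gram formula* is
$$\theta_{A,\Lambda}(y):=\exists x\,(Ax=y\wedge[x]=\Lambda).$$

**Lemma 4.1.** *In nondegenerate $R$-spaces, every existential formula $\phi(v)$ is equivalent to a finite disjunction of formulae $\theta_{A,\Lambda}(Bv)$, where $B$ is a matrix over $R$.*

Axiom (D) handles the linear part of a Gram formula. The quadratic part gives further obstructions.

**Example 4.1.** If $(\sigma-1)x=b$ is solvable, then $b$ is orthogonal to all fixed vectors. Any two solutions differ by a fixed vector, so they give the same value of $\beta(x,b)$. No extension can realize another value. ◁

The following lemma describes all obstructions of this kind.

**Lemma 4.2.** *Let $M\models U_R^*$, $A\in R^{m\times n}$, $\Lambda\in F^{n\times n}$ and $a\in M^n$. Then $M\models\theta_{A,\Lambda}(Aa)$ iff*
$$\langle C,\Lambda\rangle=\langle C,[a]\rangle\quad\text{for all }C\in\Gamma_A^\perp\text{ with }\widehat Ca\in A^\dagger M^m.\tag{3}$$

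**Model Completeness.** We can now state the main result.

**Theorem 4.3.** *For every $R$, the theory $U_R^*$ is complete and is a model companion of $U_R$.*

*Proof sketch.* A Gram formula fails either because its linear part is unsolvable, or because (3) fails. The first case is existential by (D). The second is existential because there are only finitely many matrices $C$. We conclude by Lemma 4.1, (F1) and Proposition 3.3. ∎

**Corollary 4.4.** *For every finite field $F$ and every group $G$, the theory $\mathrm{Sp}_G$ has a model companion, namely $U^*_{F[G]}$. In particular $\mathrm{Sp}_\sigma$ has a model companion, and Pillay's conjecture is false.*

*Proof.* Every model of $\mathrm{Sp}_G$ embeds into a model of $U^*_{F[G]}$ by Proposition 3.3. Conversely, a model of $U^*_{F[G]}$ is nondegenerate by (D). By (W), with $A=0$ and $\Lambda\neq0$, it has a nonzero vector orthogonal to any given finite set. It is therefore infinite, and so is itself a model of $\mathrm{Sp}_G$. Model completeness is given by Theorem 4.3. ∎

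**Remark 4.1.** In [3, Lemma B.1] the solvability condition is quantifier-free, and this yields a model *completion*. Example 3.2 shows that this stronger conclusion fails for $\mathrm{Sp}_\sigma$. The conjecture is true for model completions [12].

## 5 Structural Results for the Companion

We present three results on $U_R^*$. They are proved in Appendix C.

**Types over Pure Submodules.** Although quantifier elimination can fail, the type of a pure submodule depends only on its isomorphism type.

**Theorem 5.1.** *Let $P\subseteq M$ and $P'\subseteq M'$ be pure submodules of models of $U_R^*$. Every isomorphism of $R$-spaces $P\to P'$ is a partial elementary map from $M$ to $M'$.*

*Proof sketch.* By purity, both the solvability of $Ax=b$ and condition (3) can be tested inside $P$. ∎

**Simplicity.** The conclusion of Chatzidakis and Pillay [6] for stable theories also holds in our unstable setting.

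**Theorem 5.2.** *For every $R$, the theory $U_R^*$ is simple.*

*Proof sketch.* We enlarge the base of an indiscernible sequence until its members are linearly independent over the base. The pairing with a new tuple can then be copied from one member to all the others. Theorem 5.1 shows that this also copies the type. ∎

**Free Groups and Finite Models.** The last result covers any finite number of automorphisms with no relations imposed.

**Theorem 5.3.** *Let $G$ be a free group of finite positive rank. Then $U^*_{F[G]}$ is decidable. It is pseudofinite iff $F$ has odd characteristic.*

*Proof sketch.* By Witt's theorem, each element of $\Gamma_A$ has a finite witness. Finite nondegenerate spaces satisfy (D), and in odd characteristic many copies of a witness give (W). In characteristic $2$, one instance of (W) fails in all finite nondegenerate spaces. ∎

## 6 Conclusion

Stability is not necessary for generic automorphisms to be axiomatizable. For symplectic spaces over a finite field, duality supplies certificates of bounded size for the actions of any group. Our examples are simple, while the strict order property is excluded by [13]. We do not know whether a model companion for $T_\sigma$ forces $T$ to be simple. It would also be interesting to extend Corollary 4.4 to other structures built from classical geometries over finite fields [7].

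## A Proof of Proposition 3.3

Let $M$ be an $R$-space. Make $M^\vee=\mathrm{Hom}_F(M,F)$ a left $R$-module by $(rf)(v)=f(r^\dagger v)$. On $H(M)=M\oplus M^\vee$ define
$$\beta\big((v,f),(v',f')\big)=\beta(v,v')+f'(v)-f(v').$$
This form is alternating, and each of its three terms satisfies the adjointness condition of Definition 3.1. So $H(M)$ is an $R$-space extending $M$. It is nondegenerate: if $(v,f)$ is in the radical, pairing with $M^\vee$ gives $v=0$, and pairing with $M$ then gives $f=0$.

Suppose $y\in M^m\setminus AM^n$. Choose an $F$-linear functional on $M^m$ that vanishes on $AM^n$ and takes the value $1$ at $y$. It has the form $w\mapsto w\cdot u$ for some $u\in(M^\vee)^m$. By (1), we have $x\cdot A^\dagger u=0$ for all $x\in M^n$. The entries of $A^\dagger u$ lie in $M^\vee$, so $A^\dagger u=0$. Thus $H(M)$ satisfies every instance of (D) for tuples $y$ from $M$.

For each $A$ and each $\Lambda\in\Gamma_A$, choose an $R$-space containing a tuple $z$ with $Az=0$ and $[z]=\Lambda$. Let $Z$ be the orthogonal sum of all these spaces. Put
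$$M_0=M,\qquad M_{i+1}=H(M_i)\perp Z,\qquad M_\omega=\bigcup_iM_i .$$
Every finite tuple from $M_\omega$ lies in some $M_i$. Its witnesses for (D) are found in $H(M_i)$, and its witnesses for (W) in the next copy of $Z$. Hence $M_\omega\models U_R^*$. Finally, $M$ is a module direct summand of each $M_i$, so it is pure in $M_\omega$. ∎

## B Proofs for Section 4

**Proof of Lemma 4.1.** Put the quantifier-free part of $\phi$ in disjunctive normal form. By nondegeneracy, a literal $t\neq t'$ can be replaced by $\exists z\,\beta(t-t',z)=1$. A literal $\beta(t,t')\neq\lambda$ can be replaced by the disjunction of the atoms $\beta(t,t')=\mu$ for $\mu\ne\lambda$. So it suffices to treat an existentially quantified conjunction of atoms.

Name each argument of $\beta$ by a new quantified variable, and let $x$ list all quantified variables. Every term equals an $R$-linear combination of variables, so the equations can be written as $Ax=Bv$. The remaining atoms prescribe some entries of $[x]$. Take the disjunction over all $\Lambda$ that agree with these prescriptions. ∎

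**Proof of Lemma 4.2.** Let $K=\{z\in M^n:Az=0\}$, so that the solutions of $Ax=Aa$ form the set $a+K$. The map $L(z)=[a,z]+[z,a]$ is $F$-linear. We claim that
$$\{[x]:x\in a+K\}=[a]+L(K)+\Gamma_A.\tag{4}$$

For $z\in K$ we have $[a+z]=[a]+L(z)+[z]$ and $[z]\in\Gamma_A$. This gives the inclusion from left to right.

Conversely, let $z\in K$ and $\Delta\in\Gamma_A$. Then $\Delta-[z]\in\Gamma_A$. By (W) there is $z'\in K$ with $[z']=\Delta-[z]$ whose entries are orthogonal to all entries of $a$ and $z$. Hence
$$[a+z+z']=[a+z]+[z']=[a]+L(z)+\Delta ,$$
which proves (4).

So $\theta_{A,\Lambda}(Aa)$ holds iff $\Lambda-[a]$ belongs to the subspace $L(K)+\Gamma_A$ of $F^{n\times n}$. Equivalently, $\langle C,\Lambda-[a]\rangle=0$ for every $C\in\Gamma_A^\perp$ that annihilates $L(K)$. By (2), the matrix $C$ annihilates $L(K)$ iff $(\widehat Ca)\cdot z=0$ for all $z\in K$. By (D) for the matrix $A^\dagger$, this holds iff $\widehat Ca\in A^\dagger M^m$. We obtain condition (3). ∎

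**Proof of Theorem 4.3.** Let $\omega_{A,\Lambda}(y)$ be the existential formula
$$\exists u\,\big(A^\dagger u=0\wedge y\cdot u\ne0\big)\ \vee\bigvee_{C\in\Gamma_A^\perp}\exists x\,\exists u\,\big(Ax=y\ \wedge\ A^\dagger u=\widehat Cx\ \wedge\ \langle C,[x]\rangle\neq\langle C,\Lambda\rangle\big).$$
We show that $U_R^*\models\neg\theta_{A,\Lambda}\leftrightarrow\omega_{A,\Lambda}$. Let $M\models U_R^*$ and $b\in M^m$.

If $b\notin AM^n$, then $\theta_{A,\Lambda}(b)$ fails, and the first disjunct of $\omega_{A,\Lambda}(b)$ holds by (D).

If $b=Aa$, then the first disjunct fails by (1). When $\theta_{A,\Lambda}(b)$ fails, Lemma 4.2 gives a matrix $C$ whose disjunct holds with $x=a$. Conversely, when the disjunct for some $C$ holds with witness $x$, Lemma 4.2 applied to $x$ shows that $\theta_{A,\Lambda}(b)$ fails.

Models of $U_R^*$ are nondegenerate. By Lemma 4.1, each universal formula is therefore equivalent to a finite conjunction of formulae $\omega_{A,\Lambda}(Bv)$, and hence to an existential formula. By (F1), the theory $U_R^*$ is model complete. It contains $U_R$, so by Proposition 3.3 it is a model companion of $U_R$.

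Two models $M,N$ of $U_R^*$ embed into $M\perp N$, and hence into a model of $U_R^*$. Completeness follows by (F1). ∎

## C Proofs for Section 5

### C.1 Types over Pure Submodules

**Proof of Theorem 5.1.** Let $f:P\to P'$ be an isomorphism. By Theorem 4.3 and Lemma 4.1, every formula is equivalent to a disjunction of formulae $\theta_{A,\Lambda}(Bv)$. It thus suffices to show, for $b\in P^m$, that $M\models\theta_{A,\Lambda}(b)$ iff $M'\models\theta_{A,\Lambda}(fb)$.

By purity, a tuple $c$ from $P$ is in the image of a given matrix in $M$ iff $fc$ is in its image in $M'$. So if $b\notin AM^n$, both formulae fail. Otherwise $b=Aa$ with $a\in P^n$. We have $[a]=[fa]$, and the same observation applies to the tuples $\widehat Ca$ and the matrix $A^\dagger$. Hence (3) holds for $a$ iff it holds for $fa$, and Lemma 4.2 concludes the proof. ∎

### C.2 Simplicity

**Proof of Theorem 5.2.** Work in a monster model $\mathfrak M$ of $U_R^*$, and let $\kappa=|R|+\aleph_0$. Given a model $N$ and a finite tuple $a$, choose a model $N'$ containing both. Take an elementary substructure $(S,M_0)$ of the pair $(N',N)$ with $a$ in $S$ and $|S|\le\kappa$. Then $S$ and $M_0=S\cap N$ are models. By (F2), it suffices to show that $\mathrm{tp}(a/N)$ does not divide over $M_0$.

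*Step 1: $S+N$ is pure in $\mathfrak M$.* Suppose $s+c\in A\mathfrak M^n$, with $s\in S^m$ and $c\in N^m$. By elementarity of the pair, there is $c_0\in M_0^m$ with $s+c_0\in AS^n$. Then $c-c_0\in A\mathfrak M^n\cap N^m=AN^n$. Hence $s+c\in A(S+N)^n$.

*Step 2: enlarging the base.* Let $(N_i)_{i<\omega}$ be an $M_0$-indiscernible sequence with $N_0=N$, for a fixed enumeration of $N$. We use Shelah's standard Skolem hull construction. By Ramsey's theorem and compactness, the sequence extends to one indexed by $\omega+\omega^*$ that is indiscernible over $M_0$ in a Skolem expansion of a small model.

Let $P$ be the Skolem hull of $M_0$ and the members indexed by $\omega^*$. Let $Q_i$ be the hull of $P\cup N_i$. These are models, and indiscernibility has two consequences.

1. There are isomorphisms $g_i:Q_0\to Q_i$ that fix $P$ pointwise and send the enumeration of $N$ to that of $N_i$.
2. The type of $Q_i$ over $\bigcup_{j<i}Q_j$ is finitely satisfiable in $P$. Indeed, in any one formula, $N_i$ can be replaced by a sufficiently early member indexed by $\omega^*$.

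Put $Q=\sum_iQ_i$ and, for $i\geq1$, put $Q_{<i}=\sum_{j<i}Q_j$. Item 2, applied to equations, gives $Q_i\cap Q_{<i}=P$. So the maps $g_i^{-1}$, which agree on $P$, combine into an $R$-linear map $\pi:Q\to Q_0$. It fixes $P$ pointwise and satisfies
$$\beta(c,\pi q)=\beta(c,q)\qquad(c\in P,\ q\in Q).\tag{5}$$

The module $Q$ is pure in $\mathfrak M$. To see this, we show by induction that each $Q_{<i}$ is pure, starting from the model $Q_{<1}=Q_0$. Let $q+q'\in A\mathfrak M^n$, with $q\in Q_i^m$ and $q'\in Q_{<i}^m$. By item 2 there is $c\in P^m$ with $c+q'\in A\mathfrak M^n$. Then $c+q'\in AQ_{<i}^n$ by induction, and $q-c\in AQ_i^n$ because $Q_i$ is a model. Adding the two solutions completes the induction.

*Step 3: copying the pairing.* Make $S\oplus Q$ an $R$-space using the form
$$\beta'\big((s,q),(s',q')\big)=\beta(s,s')+\beta(s,\pi q')+\beta(\pi q,s')+\beta(q,q').$$
By (5), the submodule $\{(c,-c):c\in M_0\}$ lies in the radical. Let $E$ be the quotient $R$-space. Then $Q$ embeds into $E$ by $q\mapsto(0,q)$.

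Let $E_i$ be the image of $S\oplus N_i$ in $E$. Since $S\cap N=M_0$ and $\pi g_i$ is the identity, the map
$$f_i:S+N\to E_i,\qquad s+c\mapsto(s,g_ic)$$
is a well-defined isomorphism of $R$-spaces.

Both $Q$ and $E_i$ are pure in $E$, as we now check on tuples.

* Suppose $A(s,q)=(0,q')$ in $E$. Then $As=c$ and $Aq=q'-c$ for some $c\in M_0^m$. Choose $s_0\in M_0^n$ with $As_0=c$. Then $s_0+q\in Q^n$ is a solution.
* Suppose $A(s,q)=(s',c')$ in $E$, with $c'\in N_i^m$. Then $Aq\in c'+M_0^m\subseteq N_i^m$. Choose $q_0\in N_i^n$ with $Aq_0=Aq$. Then $(s,q_0)\in E_i^n$ is a solution.

*Step 4: conclusion.* By Proposition 3.3, embed $E$ purely into a small model $E^*$ of $U_R^*$. The module $Q$ is pure in both $E^*$ and $\mathfrak M$. By Theorem 5.1 and saturation, there is an elementary embedding $h:E^*\to\mathfrak M$ that fixes $Q$ pointwise.

By Step 1 and Theorem 5.1, each $f_i$ is a partial elementary map from $\mathfrak M$ to $E^*$. The tuple $a'=h(f_i(a))$ does not depend on $i$, and $\mathrm{tp}(a'N_i)=\mathrm{tp}(aN)$ for all $i$. Hence $\mathrm{tp}(a/N)$ does not divide over $M_0$. ∎

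### C.3 Free Groups and Finite Models

Let $G$ be free of finite positive rank, and let $R=F[G]$. In the next lemma, Witt's theorem plays the role that Hrushovski's extension theorem [11] plays for graphs.

**Lemma C.1.** *For every $\Lambda\in\Gamma_A$, some finite nondegenerate $R$-space contains a tuple $z$ with $Az=0$ and $[z]=\Lambda$.*

*Proof.* Take such a tuple $z$ in an arbitrary $R$-space $N$. Let $d$ bound the word lengths of the group elements occurring in $A$. Let $X$ be the $F$-span of the vectors $gz_i$ with $|g|\le d$. The construction $H$ of Appendix A, applied over the algebra $F$, embeds $X$ into a finite nondegenerate symplectic space $V$.

Each free generator $s$ restricts to a form-preserving linear injection $X\cap s^{-1}X\to X$. By (F3), it extends to an isometry of $V$. Since $G$ is free, these extensions make $V$ an $R$-space. By induction on $|g|\le d$, the vector $gz_i$ has the same value in $V$ as in $N$. So $Az=0$ holds in $V$, and the Gram matrix is unchanged. ∎

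**Proof of Theorem 5.3.** *Decidability.* By Lemma C.1, the pairs $(A,\Lambda)$ with $\Lambda\in\Gamma_A$ can be enumerated by searching through the finite $R$-spaces. So $U_R^*$ has a recursively enumerable set of axioms. Being complete, it is decidable.

*Odd characteristic.* Let $F$ have odd characteristic $p$. In a finite nondegenerate $R$-space, (1) gives $(\mathrm{im}\,A)^\perp=\ker A^\dagger$. Taking orthogonal complements again gives (D).

Fix finitely many instances of (W). For each instance, with data $A\in R^{m\times n}$, $\Lambda$ and $\ell$, take more than $p\,|F|^{n\ell}$ copies of a space given by Lemma C.1. Let $M$ be the orthogonal sum of all these copies. It is finite and nondegenerate.

Consider one of the instances, and let $y_1,\dots,y_\ell\in M$. Among the copies of its witness there are $z^{(0)},\dots,z^{(p)}$ with the same matrix $\big(\beta(z^{(k)}_i,y_j)\big)_{i,j}$. Put $z=\sum_{k=0}^p(-1)^kz^{(k)}$. Then $Az=0$ and $[z]=(p+1)\Lambda=\Lambda$. Since $p+1$ is even, the entries of $z$ are orthogonal to all $y_j$. Hence $M$ satisfies the chosen instances, and $U_R^*$ is pseudofinite.

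*Characteristic $2$.* Let $\sigma$ be a free generator. Consider a plane with basis $z_1,z_2$ and $\beta(z_1,z_2)=1$. Let $\sigma$ exchange $z_1$ and $z_2$, and let the other generators act trivially. This is an $R$-space, so (W) implies
$$\forall y\,\exists z\,\big(\sigma^2z=z\ \wedge\ \beta(z,\sigma z)=1\ \wedge\ \beta(z,y)=0\big).\tag{6}$$

Now take any finite nondegenerate symplectic space with an isometry $\sigma$. On $\ker(\sigma^2-1)$, the function $\rho(z)=\beta(z,\sigma z)$ is additive, because
$$\beta(z,\sigma z')+\beta(z',\sigma z)=\beta(z,\sigma z')+\beta(\sigma z',z)=0 .$$
It also satisfies $\rho(\lambda z)=\lambda^2\rho(z)$. Squaring is an automorphism of $F$, so $\sqrt\rho$ is $F$-linear. By finiteness and nondegeneracy, there is $y$ with $\sqrt{\rho(z)}=\beta(z,y)$ on $\ker(\sigma^2-1)$. This $y$ violates (6).

Being a nondegenerate symplectic space with an isometry is expressed by finitely many consequences of $U_R^*$. Together with (6), they have no finite model, so $U_R^*$ is not pseudofinite. ∎
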